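\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\weakc}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Locking and $\Gamma$-convergence of incompressible polyconvex functionals involving $s$-fractional gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit as $s\nearrow1$ of polyconvex energies of the Riesz fractional gradient under the incompressibility constraint $\det D^su=1$.
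The limit is never classical incompressible elasticity.
Apart from a critical class of data, where we only obtain the lower bound, it is the classical energy restricted to an explicit affine hyperplane of nonlocal origin.
For a convex body with affine complementary values, this hyperplane contains a single incompressible map, so the limit body cannot deform under any load.
For nearly incompressible materials the transition occurs at bulk modulus of order $(1-s)^{-2}$, where a nonlocal quadratic term appears in the limit.
The classical theory is recovered if $\det D^su$ is only required to be constant.
We also prove that, for every fixed $s$, a compactly supported displacement that is incompressible in a neighbourhood of its support must vanish.
\end{abstract}

\section{Introduction}

Nonlocal theories of elasticity replace the deformation gradient by an integral of difference quotients, which still makes sense for deformations with jumps or cavities. The basic operator of this kind is the Riesz $s$-fractional gradient
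\begin{equation}\label{eq:Ds}
D^su(x)=c_{n,s}\int_{\Rn}\frac{u(x)-u(y)}{|x-y|^{n+s}}\otimes\frac{x-y}{|x-y|}\,dy=D(I_{1-s}*u)(x),\qquad 0<s<1,
\end{equation}
where $I_{1-s}$ is the Riesz kernel. Its calculus and its function spaces were developed in \cite{ShS,CoSt,Sil}. Minimizers of integrals depending on $D^su$ were obtained in \cite{BCM20} for polyconvex integrands and in \cite{KS} for quasiconvex ones.

One expects such a model to return classical elasticity when the nonlocality is removed. Bellido, Cueto and Mora-Corral \cite{BCM21} studied this question for $s\nearrow1$. They proved compactness and the liminf inequality for a large class of polyconvex energies, which may take the value $\infty$. They obtained $\Gamma$-convergence to the classical functional under an additional upper bound of order $|F|^p$ with $p>n$. Localization for other nonlocal gradients is treated in \cite{MS,CKS23,CKS25}, and the passage to linear elasticity in \cite{KMS,BG}. In these localization results the limit is the classical functional, and the recovery sequences rely on an upper growth bound. Such a bound excludes incompressibility, which is the standard hypothesis for rubber and is part of Ball's existence theory \cite{Ball}.

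In this paper we find the limit in the incompressible case, and it is not the expected one. Let $\Om\subset\Rn$ be a smooth body, $g$ a smooth complementary datum that is volume preserving in $\Om$, and $W$ a polyconvex energy. Consider
\begin{equation}\label{eq:model}
\int_\Om W(D^su)\,dx,\qquad u=g\ \text{ in }\Om^c,\qquad \det D^su=1\ \text{ in }\Om,
\end{equation}
and let $\cI$ be the classical incompressible functional, with $Du$ in place of $D^su$. In the classical theory the boundary values determine the volume $\int_\Om\det Du$. We show that in the fractional theory, whenever $u_s\to u$ with bounded energy,
\[
\int_\Om\det D^su_s\,dx=|\Om|+(1-s)\,\Theta(u)+o(1-s),
\]
where $\Theta$ is an explicit affine functional that depends on the values of $u$ throughout $\Om$. For the unit ball with datum $g(x)=x$, for instance,
\[
\Theta(u)=\int_\Om\frac{x\cdot(u(x)-x)}{1-|x|^2}\,dx .
\]
An exact constraint detects this change of volume, however small $1-s$ is. We prove that $\Theta$ is the only obstruction, with the following consequences.
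\begin{itemize}
\item The functionals \eqref{eq:model} $\Gamma$-converge to $\cI$ restricted to the hyperplane $\{\Theta=0\}$. The upper bound is left open only for a critical class of non-affine data. There is no body and no datum for which the limit is $\cI$.
\item If $\Om$ is convex and $g$ is affine, then $g$ is the only incompressible map in that hyperplane. In the limit the body does not respond to any load. We call this \emph{locking}, after the phenomenon of that name in finite elements \cite{BS}.
\item If the constraint is replaced by the penalty $\frac{\kappa_s}2(\det D^su-1)^2$, with $\kappa_s\to\infty$ and $(1-s)^2\kappa_s\to\lambda<\infty$, then the $\Gamma$-limit is $\cI+\frac{\lambda}{2|\Om|}\Theta^2$.
\item If the constraint is weakened to ``$\det D^su$ is constant in $\Om$'', then the $\Gamma$-limit is $\cI$. Releasing one scalar degree of freedom thus repairs the model.
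\end{itemize}
If the constraint also holds slightly beyond the free region, the locking is exact. For every $s\in(0,1)$, every bounded $\Om$ and every affine datum, the datum is then the only admissible deformation. This cannot be seen in the linearized theory, where every divergence-free displacement is admissible.

The $\Gamma$-convergence results cover the planar neo-Hookean energy and, for $n=3$, the Ogden energies $a|F|^p+b|\cof F|^q$ with $a,b>0$, $p,q\ge2$ and $(p,q)\ne(2,2)$. The Mooney--Rivlin case $p=q=2$ is covered only by the exact rigidity theorem. We do not treat the three-dimensional neo-Hookean energy or gradients with finite horizon.

The main difficulty is in the recovery sequences, which must solve $\det D^su_s=1$ exactly, up to the boundary, for a limit $u$ that is only Sobolev. We reduce this to a contraction argument of Dacorogna--Moser type \cite{DM}. For that we construct an approximate inverse of $I_{1-s}$ on $\Om$ whose error is small in a H\"older norm up to $\partial\Om$, uniformly as $s\nearrow1$. The fractional power of the distance that appears in it, and the comparison with a half-space, come from the boundary theory of the fractional Laplacian \cite{RS,Grubb}. In the interior we use the device of \cite{KS} of cutting off $(-\Delta)^{(1-s)/2}u$. The sign of $\Theta$ is studied through the convexity inequality behind Brenier's polar factorization \cite{Brenier}.

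Section \ref{se:prel} fixes the setting and proves a Hardy inequality that is uniform in $s$. Section \ref{se:rigid} contains the rigidity for fixed $s$ (Theorem \ref{th:rigid}). The expansion of the volume is proved in Section \ref{se:volume} (Theorem \ref{th:volume}), and the extrema of $\Theta$ are studied in Section \ref{se:extrema}. In Section \ref{se:constant} we construct deformations with constant fractional Jacobian (Theorem \ref{th:constant}). Section \ref{se:Gamma} contains the $\Gamma$-convergence results (Theorems \ref{th:main} and \ref{th:repair}) and the locking (Corollary \ref{co:lock}).

\section{Preliminaries on Bessel spaces and incompressible maps}\label{se:prel}

This section recalls what we need from \cite{BCM21}, lists the standing assumptions and proves three auxiliary lemmas.

\subsection{Bessel spaces}

Throughout, $n\ge2$ and $\beta:=1-s$. We write $\|\cdot\|_p$ for the norm of $L^p(\Rn)$, $\omega_n$ for the volume of the unit ball, and $M$ for the Hardy--Littlewood maximal operator. Except in Section \ref{se:rigid}, we take $s\ge\frac12$, and constants $C$ do not depend on $s$.

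For $\Om$ bounded and open and $1<p<\infty$, the space $H^{s,p}_0(\Om)$ is the closure of $C^\infty_c(\Om,\Rn)$ in the norm $\|w\|_p+\|D^sw\|_p$. The following facts can be found in \cite[Sections 2--4]{BCM21}.
\begin{enumerate}[(P1)]
\item The kernel $I_\beta(x)=|x|^{\beta-n}/\gamma(\beta)$ has Fourier transform $|2\pi\xi|^{-\beta}$. The explicit formulas for the constants give $\beta\gamma(\beta)\to n\omega_n$ and $\omega_nc_{n,s}=\beta(1+O(\beta))$ as $s\nearrow1$.
\item Every $w\in C^\infty_c$ satisfies $w=D^sw*k_s$, where $k_s(x)=c_{n,-s}\,x|x|^{s-n-1}$ and $c_{n,-s}$ is bounded.
\item $W^{1,p}_0(\Om)$ embeds continuously in $H^{s,p}_0(\Om)$, and $\|w\|_p\le\frac Cs\|D^sw\|_p$ on $H^{s,p}_0(\Om)$. By density, $I_\beta*w\in W^{1,p}_{\rm loc}$ and $D(I_\beta*w)=D^sw$ for $w\in H^{s,p}_0(\Om)$.
\item If $w_s\in H^{s,p}_0(\Om)$ and $\|D^sw_s\|_p$ is bounded along a sequence $s\nearrow1$, then for a subsequence $w_s\to w$ and $D^sw_s\weakc Dw$ in $L^p(\Rn)$, with $w\in W^{1,p}(\Rn)$. For smooth $\Om$ it follows that $w\in W^{1,p}_0(\Om)$.
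\end{enumerate}

\subsection{Standing assumptions}

Outside Section \ref{se:rigid} we assume the following.
\begin{enumerate}[(H1)]
\item $\Om$ is bounded, open and connected, with $C^\infty$ boundary and outer normal $\nu$. We set $d(x)=\dist(x,\Om^c)$.
\item $g(x)=Ax+g_0(x)$ with $A\in\R^{n\times n}$ and $g_0\in C^\infty_c(\Rn,\Rn)$. On $\bar\Om$, the map $g$ is injective and $\det Dg=1$.
\item $1<p,q<\infty$, $p\ge n-1$ and $\frac1p+\frac1q\le1$, with strict inequality if $p<n$.
\item $W:\R^{n\times n}\to\R$ is polyconvex, and for some $c,C>0$,
\[
W(F)\ge c(|F|^p+|\cof F|^q)-C\ \text{ for all }F,\qquad W(F)\le C(1+|F|^p+|\cof F|^q)\ \text{ if }|\det F|\le2 .
\]
\end{enumerate}
For $p\ge n$, the choice $q=p/(n-1)$ gives plain $p$-growth.

We set $H^{s,p}_g(\Om)=g+H^{s,p}_0(\Om)$, and for $u=g+w$ in this space,
\[
D^su:=A+D^s(g_0+w).
\]
The case $A=0$ is the setting of \cite{BCM21}. The case $g_0=0$, which we call an \emph{affine datum}, is the formulation in terms of the displacement $w$. The classical admissible class and energy are
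\[
\cA=\{u\in g+W^{1,p}_0(\Om,\Rn):\ \cof Du\in L^q(\Om),\ \det Du=1\text{ a.e. in }\Om\},\qquad \cI(u)=\int_\Om W(Du)\,dx,
\]
with $\cI=\infty$ outside $\cA$.

\subsection{A Hardy inequality and an exterior estimate}

The first estimate below is proved with the pointwise method of \cite{Haj}. Second differences keep its constant bounded as $s\nearrow1$.

\begin{lem}\label{le:hardy}
For all $w\in H^{s,p}_0(\Om)$,
\[
\|d^{-s}w\|_{L^p(\Om)}\le C\|D^sw\|_p,\qquad \|D^sw\|_{L^p(\Om^c)}\le C\beta\|D^sw\|_p .
\]
In particular, $\|D^sw\|_p\le2\|D^sw\|_{L^p(\Om)}$ for $s$ close to $1$.
\end{lem}

\begin{proof}
We may take $w\in C^\infty_c(\Om,\Rn)$. Let $x\in\Om$. By (H1), there is $C_0$ such that, for $r=C_0d(x)$, a fixed proportion of the vectors $h\in B_r$ satisfy $x+h\notin\Om$ and $x+2h\notin\Om$. Hence
\[
|w(x)|\le Cr^{-n}\int_{B_r}|w(x)-2w(x+h)+w(x+2h)|\,dh .
\]
Distinguishing the cases $|y|\le4r$ and $|y|>4r$, we find
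\[
r^{-n}\int_{B_r}|k_s(y)-2k_s(y+h)+k_s(y+2h)|\,dh\le C\min\{|y|^{s-n},\,r^2|y|^{s-n-2}\}.
\]
The right-hand side is radially decreasing and has integral at most $Cr^s$. By (P2), $|w(x)|\le Cd(x)^sM(D^sw)(x)$, which gives the first estimate.

For $x\notin\bar\Om$, \eqref{eq:Ds} and (P1) give $|D^sw(x)|\le C\beta\int_\Om|w(y)||x-y|^{-n-s}dy$. Let $\psi\ge0$ vanish in $\Om$. Then $\int\psi(x)|x-y|^{-n-s}dx\le Cd(y)^{-s}M\psi(y)$ for $y\in\Om$, so
\[
\int\psi\,|D^sw|\le C\beta\int_\Om d^{-s}|w|\,M\psi\le C\beta\|D^sw\|_p\|\psi\|_{p'} .\qedhere
\]
\end{proof}

\subsection{Incompressible maps}

If $v\in W^{1,p}$ with $p\ge n-1$, the rows of $\cof Dv$ are divergence free (Piola's identity). We use it to derive a well-known change of variables formula.

\begin{lem}\label{le:change}
Let $U$ be bounded and open, $p>1$ and $p\ge n-1$. Let $v,\bar v\in W^{1,p}(U,\Rn)$ have cofactors in $L^{p'}(U)$ and agree outside a compact subset of $U$. Then
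\[
\int_U\phi(v)\det Dv=\int_U\phi(\bar v)\det D\bar v\qquad\text{for all }\phi\in C^\infty_c(\Rn).
\]
\end{lem}

\begin{proof}
Write $\phi=\diver F$, with $F$ and $DF$ smooth and bounded. Take $\eta\in C^\infty_c(U)$ equal to $1$ near the compact set. Testing Piola's identity with $\eta F(v)$ gives $\int\eta\,\phi(v)\det Dv=-\int F(v)\cdot(\cof Dv)\nabla\eta$. The right-hand side is the same for $\bar v$.
\end{proof}

\begin{lem}\label{le:dense}
Let $u\in\cA$.
\begin{enumerate}[a)]
\item The map $u$ pushes Lebesgue measure on $\Om$ forward to Lebesgue measure on $g(\Om)$, and it is injective outside a null set.
\item There are $u_\varepsilon\in\cA$, each equal to $g$ near $\partial\Om$, with $u_\varepsilon\weakc u$ in $W^{1,p}(\Om)$. Moreover, $\cI(\psi\circ u_\varepsilon)\to\cI(u)$ as $\varepsilon\to0$ and $\|\psi-\mathrm{id}\|_{C^1}\to0$, where $\psi$ ranges over the compactly supported volume-preserving diffeomorphisms of $g(\Om)$.
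\end{enumerate}
\end{lem}

\begin{proof}
For a), apply Lemma \ref{le:change} to $u$ and $g$ in a ball containing $\bar\Om$. The area formula then shows that almost every point of $g(\Om)$ has exactly one preimage in a set of full measure.

For b), solve $\Delta y=-\cH^{n-1}(\partial\Om)/|\Om|$ in $\Om$ with $\partial_\nu y=-1$, and let $X_\varepsilon$, $\varepsilon>0$, be the flow of $\nabla y$. It maps $\bar\Om$ into $\Om$, has constant Jacobian, and tends to the identity in $C^1(\bar\Om)$. Set
\[
u_\varepsilon=(g\circ X_\varepsilon\circ g^{-1})\circ u\circ X_\varepsilon^{-1}\ \text{ in }X_\varepsilon(\Om),\qquad u_\varepsilon=g\ \text{ elsewhere}.
\]
The traces match and the two constant Jacobians cancel, so $u_\varepsilon\in\cA$. We have $D(\psi\circ u_\varepsilon)\circ X_\varepsilon=L\,Du\,L'$ with matrix fields $L,L'$ of constant product of determinants $1$ that tend uniformly to the identity. On the remaining set, whose measure tends to zero, the gradient is bounded. The claims follow from (H4) and dominated convergence.
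\end{proof}

\section{Rigidity for fixed $s$}\label{se:rigid}

Here $s\in(0,1)$ is fixed and $\Om$ is any bounded open set. The integrability hypothesis on the cofactor in the next theorem is automatic when $p\ge n$ and $U$ is bounded.

\begin{teo}\label{th:rigid}
Let $p>1$, $p\ge n-1$, $\det A=1$ and $w\in H^{s,p}_0(\Om)$. Assume that, for some open set $U\supset\bar\Om$,
\[
\cof(A+D^sw)\in L^{p'}(U)\qquad\text{and}\qquad\det(A+D^sw)=1\ \text{ a.e. in }U .
\]
Then $w=0$.
\end{teo}

\begin{proof}
Replacing $w$ by $A^{-1}w$, we may assume that $A$ is the identity. Let $z=I_\beta*w$ and $v(x)=x+z(x)$. The function $z$ is real analytic in $\Rn\setminus\bar\Om$, and every component of this set meets $U$. Therefore $\det Dv=1$ a.e.\ in $\Rn$. For large $|x|$ we have $|z|+|x||Dz|\le C|x|^{\beta-n}$.

Let $R$ be large, and let $\eta_R$ be a standard cut-off that vanishes in $B_{R/2}$ and equals $1$ outside $B_{3R/4}$. Then $\bar v(x)=x+\eta_R(x)z(x)$ is an orientation-preserving diffeomorphism that moves points by at most $\delta=CR^{\beta-n}$. By Lemma \ref{le:change}, $v$ pushes Lebesgue measure on $B_R$ forward to Lebesgue measure on $E=\bar v(B_R)$. In particular, $|E|=|B_R|$ and $z$ is locally bounded. Since $2\beta<n$, it follows that $z\in L^2(\Rn)$.

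The set $E\triangle B_R$ lies within distance $\delta$ of $\partial B_R$, so
\begin{equation}\label{eq:second}
\int_{B_R}(2x\cdot z+|z|^2)\,dx=\int_E|y|^2dy-\int_{B_R}|y|^2dy=\int_{E\triangle B_R}\big||y|^2-R^2\big|\,dy\le CR^n\delta^2=CR^{2\beta-n}.
\end{equation}
Hence the left-hand side tends to $0$ as $R\to\infty$.

On the other hand, $H=I_\beta*(x\mathbf 1_{B_1})$ is odd and is smooth in $B_1$. By Fubini's theorem, scaling and Taylor's formula,
\[
\int_{B_R}x\cdot z\,dx=R^{1+\beta}\int w(y)\cdot H(y/R)\,dy=aR^\beta+O(R^{\beta-2})
\]
for a constant $a$. Comparing with \eqref{eq:second}, we get first $a=0$ and then $\int|z|^2=0$. So $D^sw=0$, and $w=0$ by (P3).
\end{proof}

\section{Expansion of the volume for varying $s$}\label{se:volume}

From now on the constraint is imposed in $\Om$ only. We begin by defining the functional $\Theta$.

Let $\mathcal L$ be the Fourier multiplier with symbol $-\log|2\pi\xi|$. Up to the factor $-\frac12$, it is the logarithmic Laplacian of \cite{CW}. The map $G_s(x)=Ax+I_\beta*g_0(x)$ satisfies $DG_s=D^sg$. Dominated convergence on the Fourier side gives
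\begin{equation}\label{eq:Gs}
\beta^{-1}(G_s-g)\to\mathcal Lg_0\quad\text{in }C^k(\bar\Om)\text{ for every }k .
\end{equation}
Set $N=(\cof Dg)\nu$ on $\partial\Om$ and
\[
\Xi(y)=\frac1{n\omega_n}\int_{\partial\Om}\frac{N(x)}{|x-y|^n}\,d\cH^{n-1}(x),\qquad y\notin\partial\Om .
\]
For $u\in g+W^{1,p}_0(\Om,\Rn)$ we define the \emph{volume defect}
\begin{equation}\label{eq:Theta}
\Theta(u)=\int_{\partial\Om}N\cdot\mathcal Lg_0\,d\cH^{n-1}+\int_\Om\Xi\cdot(u-g)\,dy .
\end{equation}
Since $|\Xi|\le C/d$ in $\Om$, the classical Hardy inequality shows that $\Theta$ is well defined and weakly continuous in $W^{1,p}$.

\begin{teo}\label{th:volume}
Along a sequence $s\nearrow1$, let $u_s\in H^{s,p}_g(\Om)$ satisfy $u_s-u\to0$ in $L^p(\Rn)$. Assume that $D^su_s$ is bounded in $L^p(\Om)$ and $\cof D^su_s$ is bounded in $L^q(\Om)$. Then $u\in g+W^{1,p}_0(\Om,\Rn)$ and
\[
\frac1{1-s}\int_\Om(\det D^su_s-1)\,dx\to\Theta(u).
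\]
\end{teo}

\begin{proof}
Write $w_s=u_s-g$, $z_s=I_\beta*w_s$ and $v_s=G_s+z_s$, so that $Dv_s=D^su_s$. By Lemma \ref{le:hardy}, $\|D^sw_s\|_p$ is bounded. By (P4), $w=u-g$ belongs to $W^{1,p}_0(\Om)$.

\smallskip
\emph{Step 1: the trace of $v_s$.} Fix a ball $B\supset\bar\Om$. By (P1), the functions $z_s/\beta$ converge with all their derivatives, locally uniformly in $\Rn\setminus\bar\Om$. By Lemma \ref{le:hardy}, their gradients are bounded in $L^p(\Om^c)$. They are therefore bounded in $W^{1,p}(B\setminus\bar\Om)$ and converge in $W^{1,r}(B\setminus\bar\Om)$ for $1\le r<p$.

Extend them into $\Om$ with Stein's extension operator \cite[Ch.~VI]{Stein}, and add $\beta^{-1}(G_s-g)$. We obtain maps $Z_s$ that are bounded in $W^{1,p}(\Om)$ and converge in $W^{1,r}(\Om)$ for $r<p$, and such that
\[
v_s-\tilde v_s\in W^{1,p}_0(\Om),\qquad\text{where }\tilde v_s:=g+\beta Z_s .
\]

\emph{Step 2: linearization.} We claim that
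\begin{equation}\label{eq:lin}
\int_\Om\det Dv_s=|\Om|+\beta\int_\Om\cof Dg:DZ_s+o(\beta).
\end{equation}
If $p\ge n$, then $\int_\Om\det Dv_s=\int_\Om\det D\tilde v_s$, and it is enough to expand the determinant.

Let $p<n$. Denote by $T(v)$ the first row of $\cof Dv$, which depends only on $v^2,\dots,v^n$. Since $T(v_s)$ is divergence free and lies in $L^{p'}$,
\[
\int_\Om\det Dv_s=\int_\Om\nabla\tilde v_s^1\cdot T(v_s)=\int_\Om\nabla g^1\cdot T(v_s)+\beta\int_\Om\nabla Z_s^1\cdot T(v_s).
\]
For $\psi\in C^\infty(\bar\Om)$, the integral $\int_\Om\nabla\psi\cdot T(v)$ is a null Lagrangian of degree $n-1\le p$. Hence
\begin{equation}\label{eq:null}
\int_\Om\nabla\psi\cdot T(v_s)=\int_\Om\nabla\psi\cdot T(g+\beta Z_s).
\end{equation}
Taking $\psi=g^1$ and expanding, we obtain $|\Om|$ and the terms of \eqref{eq:lin} that contain $Z_s^2,\dots,Z_s^n$, with an error $O(\beta^2)$. Equation \eqref{eq:null} also shows that $\int_\Om\nabla\psi\cdot(T(v_s)-T(g))\to0$ for each smooth $\psi$. Now $T(v_s)$ is bounded in $L^q$, and $Z^1_s$ converges in $W^{1,q'}$ because $q'<p$. So $\int_\Om\nabla Z^1_s\cdot(T(v_s)-T(g))\to0$, and \eqref{eq:lin} follows.

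\smallskip
\emph{Step 3: the limit.} By Piola's identity,
\[
\int_\Om\cof Dg:DZ_s=\int_{\partial\Om}N\cdot\frac{G_s-g}\beta\,d\cH^{n-1}+\int_{\partial\Om}N\cdot\frac{z_s}\beta\,d\cH^{n-1}.
\]
The first term converges by \eqref{eq:Gs}. The second equals $\int_\Om\Xi_s\cdot w_s$, where
\[
\Xi_s(y)=\frac1{\beta\gamma(\beta)}\int_{\partial\Om}\frac{N(x)}{|x-y|^{n-\beta}}\,d\cH^{n-1}(x),\qquad|\Xi_s|\le Cd^{-s}.
\]
For test functions $w_s$ this is Fubini's theorem, and the general case follows by density and Lemma \ref{le:hardy}. Finally, $d^s\Xi_s\to d\,\Xi$ pointwise and boundedly, while $d^{-s}w_s\weakc w/d$ in $L^p(\Om)$ by Lemma \ref{le:hardy}. So the second term tends to $\int_\Om\Xi\cdot w$.
\end{proof}

\section{Extrema of the volume defect}\label{se:extrema}

We now study how the hyperplane $\{\Theta=0\}$ meets $\cA$. The first result is the source of the locking.

\begin{prop}\label{pr:convex}
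Let $\Om$ be convex and $g(x)=Ax$. Then $\Theta(g)=0$, and $\Theta(u)<0$ for every other $u\in\cA$.
\end{prop}

\begin{proof}
Fix $y_0\in\Om$ and set
\[
h(y)=\frac1{n\omega_n}\int_{\Om^c}\big(|x-y|^{-n}-|x-y_0|^{-n}\big)\,dx,\qquad y\in\Om .
\]
The divergence theorem in $\Om^c$ gives $\Xi=A^{-T}\nabla h$. In polar coordinates,
\[
h(y)=\text{const}-\frac1{n\omega_n}\int_{S^{n-1}}\log\ell_e(y)\,d\cH^{n-1}(e),\qquad\ell_e(y)=\sup\{t:y+te\in\Om\}.
\]
Each $\ell_e$ is concave. For $y\ne y'$ we have $\ell_e(y)\ne\ell_e(y')$ on an open set of directions $e$. Hence $h$ is strictly convex. It is also integrable, since $|h|\le C(1+|\log d|)$.

By Lemma \ref{le:dense}, $\hat u=A^{-1}u$ preserves Lebesgue measure on $\Om$, so $\int_\Om h(\hat u)=\int_\Om h$. Therefore
\[
\Theta(u)=\int_\Om\nabla h\cdot(\hat u-x)\,dx=-\int_\Om\big[h(\hat u)-h(x)-\nabla h(x)\cdot(\hat u-x)\big]\,dx,
\]
which is negative unless $\hat u(x)=x$ a.e.
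\end{proof}

For the unit ball, $\ell_e\ell_{-e}=1-|y|^2$, which gives the formula in the Introduction.

The next result shows that $\Theta$ has no local minima, and no local maxima other than global ones in the convex case. Given a divergence-free field $\xi\in C^\infty_c(g(\Om),\Rn)$, we write $\psi^\xi_t$ for its flow. Note that $\psi^\xi_t\circ u\in\cA$ whenever $u\in\cA$.

\begin{prop}\label{pr:sign}
Let $u\in\cA$.
\begin{enumerate}[a)]
\item There is $\xi_-$ such that $\Theta(\psi^{\xi_-}_t\circ u)<\Theta(u)$ for all small $t>0$.
\item There is $\xi_+$ such that $\Theta(\psi^{\xi_+}_t\circ u)>\Theta(u)$ for all small $t>0$, unless $g(\Om)$ is convex and $u$ maximizes $\Theta$ on $\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Om'=g(\Om)$, let $d'$ be the distance to $\partial\Om'$, and set $V=\Xi\circ u^{-1}$. Since $d'(u)\le|u-g|+Cd$, Lemma \ref{le:dense} and Hardy's inequality give
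\begin{equation}\label{eq:weight}
\int_{\Om'}d'|V|\le C\int_\Om\Big(1+\frac{|u-g|}d\Big)<\infty .
\end{equation}

\emph{Step 1: variations.} We have
\[
\Theta(\psi^\xi_t\circ u)-\Theta(u)=t\int_{\Om'}V\cdot\xi+\frac{t^2}2\int_{\Om'}V\cdot(D\xi\,\xi)+O(t^3).
\]
If the first integral is nonzero for some $\xi$, both claims follow. Otherwise $V=\nabla f$ for some $f\in W^{1,1}_{\rm loc}(\Om')$, by de Rham's theorem. The second integral then equals $-Q(\xi)$, where $Q(\xi)=\langle D^2f,\xi\otimes\xi\rangle$.

If $Q\ge0$ for all $\xi$, then $f$ is locally convex. To see this, take orthonormal vectors $e,e'$, a function $\eta\in C^\infty_c(\Om')$, and the fields $\xi=(\partial_{e'}\varphi)e-(\partial_e\varphi)e'$ with $\varphi=k^{-1}\eta\sin(ke'\cdot y)$ and $\varphi=k^{-1}\eta\cos(ke'\cdot y)$. The two tensors $\xi\otimes\xi$ add up to $\eta^2e\otimes e$ plus $k^{-2}$ times a test function independent of $k$. Letting $k\to\infty$, we get $\langle\partial_e^2f,\eta^2\rangle\ge0$. In the same way, if $Q\le0$ for all $\xi$, then $f$ is locally concave.

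\smallskip
\emph{Step 2: boundary behaviour.} Let $y_0=g(x_0)\in\partial\Om'$, and let $e$ be the outer normal to $\Om'$ at $y_0$. The vector $N(x_0)$ is a positive multiple of $e$, so $\Xi\cdot e\ge c/d-C$ in $\Om$ near $x_0$. If $\eta\ge0$ is a test function with $\eta(y_0)>0$, then
\begin{equation}\label{eq:blow}
\int_{\Om'}\eta\,(\partial_ef)_+=\int_\Om\eta(u)(\Xi\cdot e)_+\ge\int_\Om\eta(g)(\Xi\cdot e)_+-C\int_\Om\frac{|u-g|}d=\infty .
\end{equation}
If $f$ were locally concave, $\partial_ef$ would decrease along lines of direction $e$, and so would be bounded above near $y_0$. This contradicts \eqref{eq:blow}. Hence $Q(\xi)>0$ for some $\xi$, which proves a).

\smallskip
\emph{Step 3: proof of b).} If $Q(\xi)<0$ for some $\xi$, we are done. So assume that $f$ is locally convex.

Suppose that $\Om'$ is not convex. Being smooth and connected, it then has a boundary point $y_0$ with a negative principal curvature. In suitable coordinates, $y_0=0$, $e=e_n$, and locally $\Om'=\{y_n<\chi(y')\}$, with $\partial_\tau^2\chi>0$ for some direction $\tau\in\R^{n-1}$. For a fixed small $t_0$ and each $y\in\Om'$ near $y_0$, the segment
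\[
\{y+t(\tau,\partial_\tau\chi(y')):|t|\le t_0\}
\]
lies in $\Om'$, and its endpoints lie in a fixed compact subset of $\Om'$. So $f$ is bounded above near $y_0$. Also, $\partial_ef$ increases along lines of direction $e$, so it is bounded below near $y_0$. Integrating along these lines, we find that $(\partial_ef)_+$ is integrable near $y_0$, again contradicting \eqref{eq:blow}.

Thus $\Om'$ and $f$ are convex. Integration along normal segments and \eqref{eq:weight} give $f\in L^1(\Om')$. For any $u'\in\cA$, by Lemma \ref{le:dense},
\[
\Theta(u')-\Theta(u)=\int_\Om\nabla f(u)\cdot(u'-u)\le\int_\Om\big(f(u')-f(u)\big)=0 .\qedhere
\]
\end{proof}

\section{Deformations with constant fractional Jacobian}\label{se:constant}

This section contains the construction behind all our recovery sequences. We first show how to prescribe $D^sw$ in $\Om$, up to a small H\"older error, with $w$ vanishing outside $\Om$. We then solve the Jacobian equation.

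\subsection{An approximate inverse up to the boundary}

Put $\sigma=\beta/2$, so that $s=1-2\sigma$, and assume $\sigma\le\frac18$. Fix a smooth nondecreasing function $\theta$ on $[0,\infty)$ with $\theta(t)=t$ for $t\le\frac12$ and $\theta(t)=1$ for $t\ge1$.

Choose $r_0\le1$ so small that, for all $r\le r_0$, the signed distance $\delta$ to the boundary of $U=r^{-1}\Om$ (positive in $U$) is smooth in $\{|\delta|<2\}$, with second and third derivatives bounded by $1$. Uniformly in $r$, the level sets of $\delta$ in $\{|\delta|\le1\}$ have area at most $Ct^{n-1}$ in balls of radius $t\le1$.

\begin{lem}\label{le:unit}
Let $U=r^{-1}\Om$ with $r\le r_0$, and let $\varrho=\theta(\delta)$. Let $\phi$ vanish on $\partial U$ and satisfy $\|\phi\|_{C^2(\bar U)}\le1$. Set $w=\varrho^{-\sigma}\phi$ in $U$ and $w=0$ outside. Then
\[
\|D^sw-D\phi\|_{C^{0,1/2}(\bar U)}\le C\sigma^{1/4},
\]
with $C$ independent of $r$, $\sigma$ and $\phi$.
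\end{lem}

\begin{proof}
In $U$ we have $Dw=\varrho^{-\sigma}b$, where $b=D\phi-\sigma(\phi/\varrho)\otimes\nabla\varrho$. Since $\phi$ vanishes on $\partial U$, we have $\|b\|_{C^1}\le C$ and $b=D\phi+O(\sigma)$.

Fix $x\in U$, and let $\rho=\min\{\delta(x),1\}$ and $f=D^sw-D\phi$. As $w$ is $C^2$ near $x$ and belongs to $W^{1,1}(\Rn)$, both $D^sw(x)$ and $D(D^sw)(x)=D^s(Dw)(x)$ are given by the integral in \eqref{eq:Ds}.

\smallskip
\emph{Step 1: $|f(x)|\le C\sigma\log(2/\rho)$.} Split the integral at $|x-y|=\rho/2$. In the inner ball, the linear part of $w$ at $x$ contributes
\[
\frac{\omega_nc_{n,s}}\beta\Big(\frac\rho2\Big)^{2\sigma}\varrho(x)^{-\sigma}b(x)=D\phi(x)+O\big(\sigma\log(2/\rho)\big).
\]
The Taylor remainder contributes $O(\sigma)$, because $|D^2w|\le C\rho^{-1-\sigma}$ in that ball. Outside the ball, $|w(x)-w(y)|\le C\min\{|x-y|^{1-\sigma},1\}$, and the contribution is at most
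\[
C\sigma\Big(1+\int_{\rho/2}^1t^{\sigma-1}dt\Big)\le C\sigma\log(2/\rho).
\]

\emph{Step 2: $|Df(x)|\le C\log(2/\rho)$.} We have $\int_{B_t(x)}|Dw|\le Ct^n$ for $t\ge\frac1{16}$. If $\rho\ge\frac18$, then $Dw$ is uniformly Lipschitz in $B_{1/16}(x)$, and the claim follows from (P1).

Let $\rho<\frac18$ and $\ell(y)=\delta(x)+\nabla\delta(x)\cdot(y-x)$. Write $t_+^{-\sigma}$ for the function equal to $t^{-\sigma}$ for $t>0$ and to $0$ otherwise. The key fact is that
\begin{equation}\label{eq:profile}
D^s(\ell_+^{-\sigma})(x)=0 .
\end{equation}
Indeed, after integrating over the level sets of $\ell$ and rescaling, the left-hand side is a multiple of
\[
\operatorname{pv}\int_0^\infty t^{-\sigma}\frac{\operatorname{sgn}(1-t)}{|1-t|^{2-2\sigma}}\,dt .
\]
The substitution $t\mapsto1/t$ changes the sign of this integral. It alters the excluded interval $(1-\varepsilon,1+\varepsilon)$ by a set of measure $O(\varepsilon^2)$, which does not affect the principal value.

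Let $H=Dw-b(x)\ell_+^{-\sigma}$. Then $H(x)=0$, so \eqref{eq:profile} gives
\[
|D^s(Dw)(x)|\le C\sigma\int|H(y)|\,|x-y|^{-n-s}dy .
\]
In $B_{\rho/2}(x)$ we have $|H(y)|\le C\rho^{-\sigma}|x-y|$, so this ball contributes at most $C\rho^{\sigma}\le C$. The region $|x-y|>\frac14$ contributes $O(\sigma)$. For $\rho/2\le t\le\frac14$ we claim that
\begin{equation}\label{eq:shell}
\int_{B_t(x)}|H|\le Ct^{n+1-2\sigma}=Ct^{n+s}.
\end{equation}
In $B_t(x)$ we have $|\delta-\ell|\le t^2$, and $\varrho=\delta$ wherever $\delta>0$. The term $|b-b(x)|\delta_+^{-\sigma}$ has integral at most $Ct^{n+1-\sigma}$. Where $\ell\le-2t^2$, both $\delta_+^{-\sigma}$ and $\ell_+^{-\sigma}$ vanish. Where $\ell\ge2t^2$, they differ by at most $C\sigma t^2\ell^{-1-\sigma}$, whose integral is at most $Ct^{n+1-2\sigma}$. Where $|\ell|<2t^2$ we have $|\delta|<3t^2$, and each of the two functions has integral at most $Ct^{n-1}(t^2)^{1-\sigma}$. This proves \eqref{eq:shell}.

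By \eqref{eq:shell}, each of the $O(\log(2/\rho))$ remaining dyadic shells contributes $O(\sigma)$. This completes Step 2.

\smallskip
\emph{Step 3.} By Step 2, $|Df|\le C\rho^{-1/4}$, so $|f(x)-f(y)|\le C|x-y|^{3/4}$ for $|x-y|\le1$. By Step 1, $|f|\le C\sigma^{3/4}$ where $\delta\ge\sigma$. Every point of $U$ is within distance $\sigma$ of that set, so $|f|\le C\sigma^{3/4}$ in $U$. Interpolating these two bounds gives the result.
\end{proof}

Lemma \ref{le:unit} loses derivatives. We recover them by applying it at every scale. Fix $\alpha=\frac14$, and let $X_0$ be the space of maps in $C^{1,\alpha}(\bar\Om,\Rn)$ that vanish on $\partial\Om$.

\begin{prop}\label{pr:inverse}
For $s$ close to $1$ there is a bounded linear operator $P_s:X_0\to W^{1,p}_0(\Om,\Rn)$ such that
\[
\|D^sP_s\phi-D\phi\|_{C^{0,\alpha}(\bar\Om)}\le C\beta^{1/4}\|\phi\|_{C^{1,\alpha}(\bar\Om)} .
\]
\end{prop}

\begin{proof}
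Let $\|\phi\|_{C^{1,\alpha}}=1$, $r_j=2^{-j}r_0$ and $\varrho_j=\theta(d/r_j)$. Extend $\phi$ to $\Rn$ with a bounded linear operator, and let $\tilde\phi^j$ be its convolution with an even mollifier of radius $r_j$. With $\pi$ the nearest-point projection onto $\partial\Om$, set
\[
\phi^j=\tilde\phi^j-(1-\varrho_j)\,\tilde\phi^j\circ\pi .
\]
We have $\|\tilde\phi^j-\phi\|_\infty\le Cr_j^{1+\alpha}$ and $\|\tilde\phi^j\|_{C^2}\le Cr_j^{\alpha-1}$. Since $\phi\circ\pi=0$, interpolation gives $|D^k(\tilde\phi^j\circ\pi)|\le Cr_j^{1+\alpha-k}$ in $\{0\le d\le r_0\}\cap\bar\Om$ for $k\le2$. So $\phi^j$ satisfies the same two bounds as $\tilde\phi^j$, and it vanishes on $\partial\Om$.

Let $\phi_0=\phi^0$ and $\phi_j=\phi^j-\phi^{j-1}$ for $j\ge1$. These maps depend linearly on $\phi$ and vanish on $\partial\Om$. By interpolation again,
\[
\|D^k\phi_j\|_{L^\infty(\Om)}\le Cr_j^{1+\alpha-k}\quad(k=0,1,2),\qquad\phi=\sum_j\phi_j\ \text{ in }C^1(\bar\Om).
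\]
Define
\[
P_s\phi=\sum_jw_j,\qquad w_j=r_j^{-\beta}\varrho_j^{-\sigma}\phi_j\ \text{ in }\Om,\qquad w_j=0\ \text{ outside}.
\]
Since $|Dw_j|\le Cr_j^{\alpha-\beta}(1+d^{-\sigma})$, the series converges in $W^{1,p}_0(\Om)$ when $\beta<\alpha$ and $\sigma p<1$.

Apply Lemma \ref{le:unit} to a fixed multiple of $r_j^{-1-\alpha}\phi_j(r_j\,\cdot)$. The factor $r_j^{-\beta}$ makes $D^sw_j$ scale like $D\phi_j$. Hence $f_j=D^sw_j-D\phi_j$ satisfies
\[
|f_j(x)|\le C\sigma^{1/4}r_j^\alpha,\qquad|f_j(x)-f_j(y)|\le C\sigma^{1/4}r_j^{\alpha-1/2}|x-y|^{1/2}\qquad\text{in }\Om .
\]
To estimate $\sum_j|f_j(x)-f_j(y)|$, use the first bound when $r_j\le|x-y|$ and the second otherwise. As $0<\alpha<\frac12$, the sum is at most $C\sigma^{1/4}|x-y|^\alpha$.
\end{proof}

\subsection{The Jacobian equation}

Maps supported away from the boundary can be reproduced up to a smooth error, however rough they are.

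\begin{lem}\label{le:interior}
Let $K\subset\Om$ be compact. To each $\zeta\in W^{1,p}(\Rn,\Rn)$ supported in $K$ one can assign, linearly, maps $S_s\zeta\in H^{s,p}_0(\Om)$ and $R_s\zeta\in C^\infty(\Rn,\Rn)$ such that
\[
D^sS_s\zeta=D\zeta-DR_s\zeta,\qquad\|DR_s\zeta\|_{C^1(\Rn)}\le C_K\beta\|\zeta\|_1 .
\]
\end{lem}

\begin{proof}
Take a compact neighbourhood $K'\subset\Om$ of $K$ and a function $\chi\in C^\infty_c(\Om)$ equal to $1$ near $K'$. First let $\zeta$ be smooth and supported in $K'$, and put $\psi=(-\Delta)^{\beta/2}\zeta$. Then $D^s\psi=D\zeta$, by the Fourier transform. Outside $K'$,
\[
\psi(x)=-C_{n,\beta}\int\zeta(y)|x-y|^{-n-\beta}dy,\qquad C_{n,\beta}=O(\beta).
\]
So $f=(1-\chi)\psi$ satisfies $|D^kf|\le C_k\beta\|\zeta\|_1(1+|x|)^{-n-\beta-k}$. Set $S_s\zeta=\chi\psi$ and $R_s\zeta=I_\beta*f$. By \eqref{eq:Ds} and (P1), $\|D^sf\|_{C^1}\le C\|f\|_{C^2}$, which gives the claim.

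By (P3) and the embedding $W^{1,p}(\Rn)\subset H^{s,p}(\Rn)$ of \cite[Prop.~2.7]{BCM21}, the map $S_s$ is continuous from $W^{1,p}$ to $H^{s,p}_0(\Om)$. The general case follows by mollifying $\zeta$.
\end{proof}

We can now state the main result of this section.

\begin{teo}\label{th:constant}
Let $K\subset\Om$ be compact. There are $s_K<1$ and $C_K$ with the following property. For $s_K<s<1$ and every $u\in\cA$ with $u=g$ outside $K$, there exist $u_s\in H^{s,p}_g(\Om)$, a matrix field $L_s$ and a number $J_s(u)$ such that, a.e.\ in $\Om$,
\[
D^su_s=L_s\,Du,\qquad|L_s-I|\le C_K(1-s),\qquad\det D^su_s=J_s(u).
\]
For fixed $s$, the number $J_s(u)$ depends continuously on $u$ in the $L^1$ topology. For fixed $u$, as $s\nearrow1$,
\begin{equation}\label{eq:Js}
u_s-u\to0\ \text{ in }L^p(\Rn),\qquad\int_\Om W(D^su_s)\to\cI(u),\qquad\frac{J_s(u)-1}{1-s}\to\frac{\Theta(u)}{|\Om|}.
\end{equation}
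\end{teo}

\begin{proof}
Let $X$ be the space $C^{1,\alpha}(\bar\Om,\Rn)$ modulo constants, with norm $\|D\Psi\|_{C^{0,\alpha}}$. By Lemma \ref{le:dense}, $\hat u=g^{-1}\circ u$ takes values in $\Om$ a.e. It has Jacobian $1$ and is the identity outside $K$. For $\Phi\in X$, the map $\zeta(\Phi)=\Phi\circ\hat u-\Phi$ belongs to $W^{1,p}$, is supported in $K$, and satisfies $\|\zeta(\Phi)\|_1\le C\|\Phi\|_X$.

We look for $\Psi\in X$ and $\phi\in X_0$, and set
\[
\Phi=g+\Psi,\qquad u_s=g+S_s\zeta(\Phi)+P_s\phi .
\]
Define the affine map $T:X\times X_0\to X$ by
\[
T(\Psi,\phi)=(G_s-g)-R_s\zeta(g+\Psi)+(I_\beta*P_s\phi-\phi).
\]
Then $D^su_s=Dg+D\phi+DT(\Psi,\phi)+D\zeta(\Phi)$ in $\Om$. Consequently,
\begin{equation}\label{eq:fix1}
\Psi=\phi+T(\Psi,\phi)\qquad\text{implies}\qquad D^su_s=D(\Phi\circ\hat u)\ \text{ in }\Om .
\end{equation}
By \eqref{eq:Gs}, Lemma \ref{le:interior} and Proposition \ref{pr:inverse}, $\|T(0,0)\|_X\le C\beta$ and $T$ has Lipschitz constant at most $C\beta^{1/4}$.

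It remains to make $\det D\Phi$ constant. Write
\[
\det(Dg+D\Psi)=1+\cof Dg:D\Psi+\mathcal N(\Psi).
\]
Since $C^{0,\alpha}$ is an algebra, $\mathcal N:X\to C^{0,\alpha}$ has Lipschitz constant at most $Ct$ on the ball of radius $t\le1$, and $\mathcal N(0)=0$.

By \cite[Th.~2]{DM}, there is a bounded linear operator $\mathcal B_0:C^{0,\alpha}(\bar\Om)\to X_0$ with $\diver\mathcal B_0f=f-\bar f$, where $\bar f$ is the mean of $f$. By Piola's identity, $\mathcal Bf=Dg\,\mathcal B_0f$ satisfies $\cof Dg:D\mathcal Bf=f-\bar f$. Consider the map
\[
(\Psi,\phi)\mapsto\big(T(\Psi,\phi)-\mathcal Bf,\ -\mathcal Bf\big),\qquad f=\cof Dg:DT(\Psi,\phi)+\mathcal N(\Psi).
\]
Its value at the origin has norm at most $C_0\beta$, and its Lipschitz constant on the ball of radius $2C_0\beta$ is at most $C\beta^{1/4}$. For $s$ close to $1$, it has a unique fixed point in that ball. At the fixed point, \eqref{eq:fix1} applies and
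\[
\det D\Phi=1+\cof Dg:D\phi+f=1+\bar f=:J_s(u).
\]
The first assertions follow, with $L_s=D\Phi(\hat u)\,Dg(\hat u)^{-1}$. Replacing $u$ by $u'$ changes $\zeta(\Phi)$ by at most $C\|\Phi\|_X\|u-u'\|_1$ in $L^1$. So the fixed point, and hence $J_s(u)$, is continuous in $u$.

Finally, $D^su_s\to Du$ in $L^p(\Om)$. Lemma \ref{le:hardy} and (P4) then give the first limit in \eqref{eq:Js}. The second follows from (H4) and dominated convergence, and the third from Theorem \ref{th:volume}.
\end{proof}

\section{$\Gamma$-convergence}\label{se:Gamma}

We treat exact and approximate incompressibility together. Let $\kappa_s\in(0,\infty]$ satisfy
\[
\kappa_s\to\infty\qquad\text{and}\qquad(1-s)^2\kappa_s\to\lambda\in[0,\infty]\qquad\text{as }s\nearrow1 .
\]
With the convention $\infty\cdot0=0$, define
\begin{align*}
\cI_s(u)&=\int_\Om\Big[W(D^su)+\frac{\kappa_s}2(\det D^su-1)^2\Big]dx,&&u\in H^{s,p}_g(\Om),\\
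\cI^\lambda(u)&=\cI(u)+\frac\lambda{2|\Om|}\Theta(u)^2,&&u\in\cA .
\end{align*}
Both are extended by $\infty$ to the rest of $g+L^p(\Rn,\Rn)$, and all convergences in this space are in the $L^p$ distance. The choice $\kappa_s=\infty$ gives the incompressible model \eqref{eq:model}. In that case $\cI^\lambda=\cI^\infty$ is $\cI$ restricted to $\{\Theta=0\}$.

We first prove compactness and the liminf inequality.

\begin{prop}\label{pr:liminf}
Assume (H1)--(H4). Along any sequence $s\nearrow1$:
\begin{enumerate}[i)]
\item if $\cI_s(u_s)$ is bounded, then a subsequence of $u_s$ converges to some $u\in\cA$;
\item if $u_s\to u$, then $\cI^\lambda(u)\le\liminf\cI_s(u_s)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the energies are bounded. By (H4), Lemma \ref{le:hardy} and (P4), for a subsequence we have $u_s\to u\in g+W^{1,p}_0(\Om,\Rn)$ and $D^su_s\weakc Du$ in $L^p(\Om)$. Moreover, $\cof D^su_s$ is bounded in $L^q(\Om)$, and $\det D^su_s\to1$ in $L^2(\Om)$.

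The fields $D^su_s$ are classical gradients by (P3). Since $p\ge n-1$ and $\frac1p+\frac1q\le1$, their minors converge to those of $Du$ in the sense of distributions \cite{Ball,Dac}. By the bounds above, they also converge weakly in $L^1(\Om)$. So $u\in\cA$, and polyconvexity gives $\cI(u)\le\liminf\int_\Om W(D^su_s)$.

Finally, by Jensen's inequality,
\[
\frac{\kappa_s}2\int_\Om(\det D^su_s-1)^2\ge\frac{(1-s)^2\kappa_s}{2|\Om|}\Big(\frac1{1-s}\int_\Om(\det D^su_s-1)\Big)^2 ,
\]
and Theorem \ref{th:volume} completes the proof.
\end{proof}

We call the datum $g$ \emph{critical} if three conditions hold at once: $g_0\ne0$, the set $g(\Om)$ is convex, and $\Theta$ attains on $\cA$ the maximum value $0$.

This is a codimension-one condition. Adding a test function $\varphi$ supported outside $\bar\Om$ to $g_0$ leaves the classical problem unchanged, but it adds the constant $\int\Xi\cdot\varphi$ to $\Theta$. This constant can be any real number. In particular, the limit below depends on the values of $g$ away from the body.

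The following is the main result of the paper.

\begin{teo}\label{th:main}
Assume (H1)--(H4). If $\lambda=\infty$, assume also that $g$ is not critical. Then $\cI_s$ $\Gamma$-converges to $\cI^\lambda$ as $s\nearrow1$.
\end{teo}

\begin{proof}
By Proposition \ref{pr:liminf}, only the limsup inequality remains. Let $u\in\cA$, and let $u_\varepsilon$ be as in Lemma \ref{le:dense}.

\smallskip
\emph{Case $\lambda<\infty$.} Apply Theorem \ref{th:constant} to $u_\varepsilon$. The penalty term of the resulting family is
\[
\frac{\kappa_s}2|\Om|\,(J_s(u_\varepsilon)-1)^2\to\frac\lambda{2|\Om|}\Theta(u_\varepsilon)^2 ,
\]
so it is a recovery family for $u_\varepsilon$. As $\cI^\lambda(u_\varepsilon)\to\cI^\lambda(u)$, a diagonal argument gives one for $u$.

\smallskip
\emph{Case $\lambda=\infty$.} We may assume $\Theta(u)=0$, and we shall construct a recovery family with $\det D^su_s=1$ exactly.

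Suppose first that $g(\Om)$ is convex and $u$ maximizes $\Theta$. Since $g$ is not critical, $g_0=0$. Then $u=g$ by Proposition \ref{pr:convex}, and we take $u_s=g$.

Otherwise, Proposition \ref{pr:sign} provides fields $\xi_\pm$. Let $\psi_t=\psi^{\xi_+}_t$ for $t\ge0$ and $\psi_t=\psi^{\xi_-}_{-t}$ for $t<0$, and put $u^t_\varepsilon=\psi_t\circ u_\varepsilon$. Given $\eta>0$, choose first $\tau>0$ and then $\varepsilon>0$ so small that
\[
\Theta(u_\varepsilon^{-\tau})<0<\Theta(u_\varepsilon^\tau),\qquad\|u^t_\varepsilon-u\|_p+|\cI(u^t_\varepsilon)-\cI(u)|\le\eta\quad\text{for }|t|\le\tau .
\]
This is possible by Lemma \ref{le:dense} and the weak continuity of $\Theta$.

All the maps $u^t_\varepsilon$, $|t|\le\tau$, equal $g$ outside one compact subset of $\Om$, so Theorem \ref{th:constant} applies to them simultaneously. The function $t\mapsto J_s(u^t_\varepsilon)$ is continuous. By \eqref{eq:Js}, for $s$ close to $1$,
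\[
J_s(u_\varepsilon^{-\tau})<1<J_s(u_\varepsilon^\tau).
\]
Choose $t_s$ with $J_s(u_\varepsilon^{t_s})=1$, and let $u_s$ be the map that Theorem \ref{th:constant} assigns to $u^{t_s}_\varepsilon$. Then $\det D^su_s=1$ a.e.\ in $\Om$.

Along any sequence for which $t_s\to t$, we have $D^su_s=L'_s\,Du^t_\varepsilon$ with $L'_s\to I$ uniformly. As in the proof of \eqref{eq:Js}, it follows that $u_s\to u^t_\varepsilon$ and $\cI_s(u_s)\to\cI(u^t_\varepsilon)$. Therefore
\[
\limsup_{s\nearrow1}\big(\|u_s-u\|_p+|\cI_s(u_s)-\cI(u)|\big)\le\eta .
\]
A diagonal argument as $\eta\to0$ finishes the proof.
\end{proof}

For critical data, Proposition \ref{pr:liminf} still holds, but we do not know whether the maximizer of $\Theta$ has a recovery family. The next consequences hold with no such exception.

\begin{cor}\label{co:lock}
Assume (H1)--(H4).
\begin{enumerate}[a)]
\item If $\lambda>0$, then $\cI_s$ does not $\Gamma$-converge to $\cI$, whatever $\Om$ and $g$ are.
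\item Let $\lambda=\infty$, let $\Om$ be convex and let $g(x)=Ax$. Then every family with bounded energy converges to $g$. In particular, for any load $f\in L^{p'}(\Om,\Rn)$, minimizers of $\cI_s(u)-\int_\Om f\cdot u$ converge to $g$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{pr:sign}\,a), $\Theta$ is not constant on $\cA$. So $\cI^\lambda(u)>\cI(u)$ for some $u\in\cA$, and a) follows from Proposition \ref{pr:liminf}. The first claim in b) follows from Propositions \ref{pr:liminf} and \ref{pr:convex}. Minimizers have bounded energy, by comparison with $g$ together with (H4), (P3) and Lemma \ref{le:hardy}.
\end{proof}

The classical body in b) does deform. If $W$ is $C^1$ and $A^Tf$ is not a gradient, there is a divergence-free $\xi\in C^\infty_c(\Om,\Rn)$ with $\int_\Om A^Tf\cdot\xi>0$. Composing $g$ with the flow of $\xi$ then lowers $\cI(u)-\int_\Om f\cdot u$.

Part a) also shows that the upper bound on $W$ cannot be dropped from \cite[Th.~6.2]{BCM21}. Take $p>n$, $q=p/(n-1)$ and $A=0$. Consider the integrand that, for $x\in\Om$, equals $W(F)$ if $\det F=1$ and $\infty$ otherwise, and that equals $|F|^p$ for $x\notin\Om$. It satisfies all the other hypotheses of that theorem. By Lemma \ref{le:hardy} and \cite[Th.~3.2]{BCM21}, the exterior energy tends to $\int_{\Om^c}|Dg|^p$ along every family with bounded energy. Hence the limsup inequality fails at every $u\in\cA$ with $\Theta(u)\ne0$.

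We end with a version of the incompressible fractional model that does have the classical limit.

\begin{teo}\label{th:repair}
Assume (H1)--(H4). Let $\mathcal K_s(u)=\int_\Om W(D^su)\,dx$ if $u\in H^{s,p}_g(\Om)$ and $\det D^su$ is a.e.\ constant in $\Om$, and let $\mathcal K_s(u)=\infty$ otherwise. Then sequences with $s\nearrow1$ and bounded energy are precompact, and $\mathcal K_s$ $\Gamma$-converges to $\cI$.
\end{teo}

\begin{proof}
Compactness follows from (H4), Lemma \ref{le:hardy} and (P4). By Theorem \ref{th:volume}, along a convergent sequence with bounded energy the constant $\det D^su_s$ tends to $1$. The proof of Proposition \ref{pr:liminf} then gives the liminf inequality. Theorem \ref{th:constant} provides a recovery family for each $u_\varepsilon$ of Lemma \ref{le:dense}, and a diagonal argument concludes.
\end{proof}

\end{document}
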